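# Stability and instability of charged Lovelock black holes surrounded by dark fluid with a nonlinear equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract**

Charged black holes surrounded by a dark fluid with $p=-B/\rho$ are known in every Lovelock theory, but their stability has been judged from the heat capacity or from test fields. We perturb the metric, the Maxwell field and the fluid together, for any increasing concave equation of state, and reduce the scalar-type equations to a symmetric system with an explicit energy. In Einstein gravity with any cosmological constant, one inequality at the horizon excludes all growing modes. It always holds for $D=4$, and its constant is optimal for each $D\ge5$. In every $D\ge5$ we prove that some black holes of positive heat capacity have an exponentially growing mode. Stability and instability criteria are also derived for Gauss-Bonnet and higher Lovelock gravity.

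**PACS numbers**: 04.50.Gh, 04.70.Bw, 95.35.+d

## 1 Introduction

Lovelock gravity [1] extends general relativity to higher dimensions while keeping the field equations of second order. Perturbations of static black holes in vacuum or with a Maxwell field were analysed by Kodama and Ishibashi in Einstein gravity [2], and by Takahashi and Soda in Lovelock gravity [3, 4]. The known instability of spherical Einstein-Maxwell black holes requires a positive cosmological constant and $D\ge6$ [5, 6].

The dark sector around a black hole is often modelled by Kiselev's anisotropic fluid [7, 8]. Li, Chen and Xing [9] imposed the Chaplygin law $p=-B/\rho$ on its mean pressure. They found the charged solution of an arbitrary Lovelock theory and discussed its stability through plots of the heat capacity. Later work treated the modified Chaplygin gas [10], critical behaviour [11], causal structure [12] and test fields [13–15]. Ref. [14] explicitly leaves the coupled metric-fluid problem open. For $D=4$ and $Q=0$ the fluid can be imitated by a nonlinear magnetic field, and Refs. [16, 17] are the closest precedent for that special case.

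Here we treat the coupled problem for spherical horizons. The results are the following.

1. In Einstein gravity, a black hole with horizon radius $r_h$, temperature $T_H>0$ and horizon fluid density $\rho_h$ has no growing mode if
$$
\frac{D-4}{D-2}\left[\frac{(D-1)r_h^2\rho_h(\rho_h^2-B)}{\rho_h^2+(D-1)B}+\frac{2Q^2}{r_h^{2(D-3)}}\right]\le 2\,(1+2\pi r_hT_H).\tag{1}
$$
All four-dimensional black holes are therefore stable. The overall factor 2 on the right cannot be increased in any $D\ge5$.
2. For every $D\ge5$, every $B>0$ and every cosmological constant, there are unstable Einstein black holes with positive heat capacity.
3. Both statements follow from explicit criteria valid in Lovelock gravity. They persist when the higher-curvature couplings are small on the scale of the horizon.

Section 2 linearizes the Lovelock tensor, and section 3 gives the dynamics of the matter. Section 4 derives the master equations and the general criteria, and then applies them to the Einstein and Gauss-Bonnet cases. Section 5 concludes.

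Throughout, $8\pi G=c=1$, the signature is mostly plus, and $n=D-2$. Primes and dots denote $\partial_r$ and $\partial_t$.

## 2 Lovelock gravity and its linearization

The gravitational Lagrangian is $\frac12(c_0+R+\sum_{k\ge2}c_k\mathcal L_k)$, where $c_0=-2\Lambda$ and the $\mathcal L_k$ are the Euler densities. For the metric
$$
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_n^2,\qquad f=1-r^2\psi,\tag{2}
$$
the generalized Einstein tensor has [9]
$$
G^t{}_t=G^r{}_r=-\frac{n}{2r^n}\big(r^{n+1}P\big)',\qquad P(\psi)=\sum_k\hat c_k\psi^k.\tag{3}
$$
Here $\hat c_0=c_0/[n(n+1)]$, $\hat c_1=1$ and $\hat c_k=c_k\prod_{i=3}^{2k}(D-i)$. We define
$$
W=r^{n-1}P_\psi,\quad \alpha=\frac{rW'}{W},\quad \gamma=\frac{rW''}{W'},\quad v=1-f+\frac{rf'}2=-\frac{r^3\psi'}2 .\tag{4}
$$
The function $W$ is called $T(r)$ in Refs. [3, 4]. In Einstein gravity $\alpha=n-1$ and $\gamma=n-2$.

Indices $a,b$ and the derivative $D_a$ refer to the $(t,r)$ plane, while $i,j$ and $\nabla_i$ refer to the unit sphere. The background curvature is diagonal, with sectional curvatures $-f''/2$, $-f'/(2r)$ and $\psi$. Hence $\delta G^\mu{}_\nu$ is the Einstein expression $-\frac14\delta^{\mu\kappa\lambda}_{\nu\rho\sigma}\,\delta R^{\rho\sigma}{}_{\kappa\lambda}$ with a weight on each term. The weight is $\sum_{k\ge1}kc_k\mathcal L_{k-1}$, with $c_1=1$, evaluated on the directions complementary to $\{\mu,\kappa,\lambda\}$. It equals
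$$
\frac{W}{r^{n-1}},\qquad \frac{W'}{(n-1)r^{n-2}},\qquad \frac{W''}{(n-1)(n-2)r^{n-3}}\tag{5}
$$
when one, two or three of these indices are angular. No background field equation is used in this rule.

Perturbations split into scalar, vector and tensor types [2]. Let $Y$ be a scalar harmonic with $\nabla^2Y=-nLY$, where $L=\ell(\ell+n-1)/n$, and put $m=L-1$. In the Zerilli gauge
$$
\delta g_{ab}=H_{ab}Y,\qquad \delta g_{ai}=0,\qquad \delta g_{ij}=2KYg_{ij}.\tag{6}
$$
We write $H^t{}_t=2H_0$, $H^r{}_r=2H_1$ and $H^r{}_t=2\dot z$, which is no restriction for modes of nonzero frequency. With $\varrho=r(1+KY)$,
$$
\begin{aligned}
\delta R^{ai}{}_{bj}&=-\delta\big(\varrho^{-1}D^aD_b\varrho\big)\,\delta^i_j-\frac{H^a{}_b}{2r^2}\nabla^i\nabla_jY,\\
\delta R^{ab}{}_{ib}&=\frac r2D_b\Big(\frac{H^{ab}-g^{ab}H^c{}_c}{r}\Big)\nabla_iY,\\
\delta R^{aj}{}_{ij}&=-(n-1)\Big(D^aK-\frac{H^{ab}D_br}{2r}\Big)\nabla_iY .
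\end{aligned}\tag{7}
$$
The block $R^{ij}{}_{kl}$ is the curvature of $\varrho^2d\Omega_n^2$ minus $(D\ln\varrho)^2\delta^{ij}_{kl}$. Introduce
$$
h=m+v,\qquad e=Wh,\qquad u=f(H_1-rK'),\qquad \Phi=W(K-z/r).\tag{8}
$$
Omitting the factors $Y$ and $\nabla_iY$, Eqs. (5) and (7) give
$$
r^n\delta G^r{}_t=n\,\partial_t(Wu+eK-L\Phi),\tag{9a}
$$
$$
r^{n-2}\delta G_{ti}=-\partial_t\Big(\Phi'+\frac{Wu}{rf}\Big),\tag{9b}
$$
$$
r^n\delta G^t{}_t=-n\Big[(Wu+eK)'+\frac{LWu}{rf}-(Wv)'K\Big],\tag{9c}
$$
$$
r^n\delta G^r{}_r=nW\Big[\frac{2\ddot z-r\ddot K}{f}+fH_0'-f'H_1+\frac{rf'K'}2-\frac{LH_0}r\Big]-nW'(mK+u),\tag{9d}
$$
$$
r^{n-2}\delta G_{ri}=W\Big[-\frac{\ddot z}{rf^2}+\frac{f'(H_1-H_0)}{2rf}-\Big(\frac{H_0}r\Big)'\Big]+\frac{W'u}{rf}.\tag{9e}
$$
For $\ell\ge2$ the trace-free angular part is proportional to
$$
W'(H_0+H_1+\gamma K).\tag{9f}
$$

## 3 Dynamics of the electromagnetic field and the dark fluid

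The stress tensor used in Ref. [9] has the covariant form
$$
T_{\mu\nu}=-\rho\,g_{\mu\nu}+w\,\Pi_{\mu\nu},\qquad w=\frac{n+1}{n}\,[\rho+p(\rho)],\tag{10}
$$
where $p$ is the mean pressure and $\Pi$ is the orthogonal projector on a spacelike $n$-plane. We require the perturbed fluid to keep this form and this equation of state.

This is the stress tensor of a perfect string fluid [18, 19]. It follows from the action $-\int\sqrt{-g}\,\rho(\mathcal N)$, where $\varphi$ maps spacetime to $S^n$, $\mathcal N$ is the norm of the pulled-back volume form $\varphi^*\epsilon$, and $\mathcal N\,d\rho/d\mathcal N=w$. The action will be needed only for vector-type perturbations.

We allow any analytic $p(\rho)$ with $\rho>0$, $w>0$, $dp/d\rho\ge0$ and $d^2p/d\rho^2\le0$ on the range considered. This includes $p=A\rho-B\rho^{-b}$ with $A,B,b\ge0$. The squared transverse sound speed is $\beta/n$, where
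$$
\beta=n\Big(\frac{dw}{d\rho}-1\Big)=1+(n+1)\frac{dp}{d\rho}.\tag{11}
$$
On the background, conservation gives $r\rho'=-nw$. With $\sigma=r^nw$ it follows that
$$
r\sigma'=-\beta\sigma,\qquad \beta\ge1,\qquad \beta'\ge0.\tag{12}
$$
For the Chaplygin law, with the integration constant $S>0$ of Ref. [9],
$$
\rho=\sqrt{B+S^2r^{-2n-2}},\qquad w=\frac{n+1}n\Big(\rho-\frac B\rho\Big),\qquad \beta=1+\frac{(n+1)B}{\rho^2}.
$$

The general scalar-type variation of (10) is
$$
\delta T^a{}_b=-\delta\rho\,Y\delta^a_b,\qquad \delta T_{ai}=wr^2\xi_a\nabla_iY,\qquad \delta T^i{}_j=\frac\beta n\,\delta\rho\,Y\delta^i_j .
$$
The $(t,r)$ components of the conservation law read $D_a(\delta\rho/w+nK)+nL\xi_a=0$. For $\ell\ge1$ we therefore have
$$
\xi_a=D_a\xi,\qquad \delta\rho=-nw(L\xi+K).\tag{13}
$$
The angular component is $D^a(r^2\sigma D_a\xi)+r^n\beta\,\delta\rho/n+\sigma(H_0+H_1)=0$, that is,
$$
\frac{r^2}{f}\ddot\xi=(r^2f\xi')'-\beta\,(rf\xi'+L\xi+K)+H_0+H_1 .\tag{14}
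$$

The Maxwell field, with Lagrangian $-\frac12F_{\mu\nu}F^{\mu\nu}$, fits the same scheme. For scalar-type perturbations, $d{*F}=0$ is solved by $*F=Q\,\varphi^*\epsilon$ with $\varphi^i=\theta^i+\xi\nabla^iY$. The stress tensor is then (10), with $\rho=Q^2/r^{2n}$ on the background, $w=2\rho$ and $\beta=n$. The remaining equation $(dF)_{tri}=0$ is equivalent to (14).

We label the fluid by $s=1$ and the electric field by $s=2$. If $Q=0$ the second component is omitted, since electromagnetic perturbations then decouple and have positive energy.

## 4 Perturbations of charged Lovelock black holes in the dark fluid

The background obeys
$$
(r^{n+1}P)'=\frac2n\,r^n(\rho_1+\rho_2).\tag{15}
$$
Its exterior is an interval $r_h<r<r_c\le\infty$ on which $f>0$, with simple zeros of $f$ at the finite ends. We assume the ghost-free conditions $W>0$ and $W'>0$ [4] on the closure of this interval. If $r_c=\infty$, we also assume that $\psi$ tends to a limit at which $P_\psi>0$.

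Since $Wv=-\frac12r^{n+2}\,dP/dr$, Eq. (15) implies
$$
(Wv)'=\sigma_1+\sigma_2,\qquad v(r_h)=1+2\pi r_hT_H .\tag{16}
$$
Thus $v>0$, and $e>0$ for $\ell\ge1$. If $W''\ge0$, the function $W(v-1)=\frac12r^3W(f/r^2)'$ is concave. It is positive at $r_h$ and vanishes before a finite $r_c$, so a cosmological horizon is automatically simple. In particular, all our assumptions hold for every Einstein black hole with $T_H>0$.

Define
$$
\omega_s=\frac{r\sigma_s}{W},\qquad \omega=\sum_s\omega_s,\qquad j=\sum_s\frac{\omega_s}{\beta_s}\le\omega .\tag{17}
$$
By (12) and (16), the ratios $j/v$ and $\omega/v$ do not increase outwards, and
$$
rv'=\omega-\alpha v,\qquad rj'\le(1-\alpha)j-\omega .\tag{18}
$$
From (4) we also have
$$
\alpha=n-1-\frac{2vP_{\psi\psi}}{r^2P_\psi},\qquad \gamma=\alpha-1+\frac{r\alpha'}{\alpha}.\tag{19}
$$
Because $r\sigma_s$ is bounded, $Wv$ grows at most logarithmically. Hence $v,\omega,j\to0$, $\alpha\to n-1$ and $\gamma\to n-2$ as $r\to\infty$.

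**Master equations.** The key step is to count gravity as a third fluid component, with
$$
\sigma_0=mW',\qquad \beta_0=-\gamma,\qquad \xi_0=0 .\tag{20}
$$
For $I=0,1,2$ we then have $r\sigma_I'=-\beta_I\sigma_I$ and $e'=\sum_I\sigma_I$. Moreover, the vanishing of (9f) is exactly Eq. (14) for $I=0$. Put
$$
x=\frac\Phi e,\qquad \eta_I=\xi_I+x,\qquad y=\frac1e\sum_I\sigma_I\eta_I,\qquad \Delta_I=\eta_I'+y .\tag{21}
$$
The $ti$ equation says that $-Wu/(rf)=\Phi'+\sum_s\sigma_s\xi_s=e\Delta_0$. Together with the $tr$ equation it gives
$$
u=-rfh\Delta_0,\qquad K=Lx+rf\Delta_0 .\tag{22}
$$
The $tt$ equation then holds by (16). Next, $1/n$ times (9d) plus $rf$ times (9e) yields
$$
-\frac{r\ddot\Phi}{f}-\frac{f'Wu}{2f}-\frac{eH_0}{r}=\sum_I\sigma_I(rf\xi_I'+L\xi_I+K)=\sum_I\sigma_I(rf\Delta_I+L\eta_I).
$$
This relation and $H_1=rK'+u/f$ determine
$$
\begin{aligned}
H_0&=-\frac{r^2}{f}\ddot x+\frac{r^2f'}2\Delta_0-\frac{r^2f}{e}\sum_J\sigma_J\Delta_J-Lry,\\
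H_1&=(r^2f\Delta_0)'-\frac{r^2f'}2\Delta_0-Lry .
\end{aligned}\tag{23}
$$
Inserting their sum in (14), we obtain the same equation for all three components:
$$
\frac{r^2}{f}\ddot\eta_I=\frac{(r^2f\sigma_I\Delta_I)'}{\sigma_I}-L\beta_I\eta_I-\frac{r^2f}{e}\sum_J\sigma_J\Delta_J-2Lry .\tag{24}
$$
As a check, for the four-dimensional Schwarzschild metric this is Zerilli's equation for $r\eta_0$.

Conversely, let $\eta_I$ solve (24) with $\ell\ge2$, and define the perturbation by (8) and (21)–(23). All the equations used above then hold. Only the $ri$, $rr$ and angular trace components of $\mathcal E=\delta G-\delta T$ could be nonzero. Call their amplitudes $\mathcal E_r$, $\mathcal E^r{}_r$ and $\mathcal E_L$, and put $X=r^nf\mathcal E_r$.

The combination already imposed gives $r^n\mathcal E^r{}_r=-nX/r$. The angular Bianchi identity gives $r^n\mathcal E_L=-X'$. The radial one becomes
$$
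0=(r^n\mathcal E^r{}_r)'+\frac{f'}{2f}r^n\mathcal E^r{}_r-\frac{nLX}{r^2f}-nr^{n-1}\mathcal E_L=-\frac{nhX}{r^2f}.
$$
Hence $X=0$, and (24) is equivalent to the full linearized system.

For a solution proportional to $\exp(\Gamma t)$, multiply (24) by $\sigma_I\bar\eta_I$, sum and integrate. The result is
$$
\Gamma^2N+U=\Big[r^2f\sum_I\sigma_I\bar\eta_I\Delta_I\Big]_{r_h}^{r_c},\qquad N=\int\frac{r^2}{f}\sum_I\sigma_I|\eta_I|^2dr,\tag{25}
$$
$$
U=\int\Big[r^2f\sum_I\sigma_I|\Delta_I|^2+L\sum_I\beta_I\sigma_I|\eta_I|^2+2Lre|y|^2\Big]dr .\tag{26}
$$
The only term that can be negative is $-L\gamma\sigma_0|x|^2$.

A *growing mode* is a solution with $\mathrm{Re}\,\Gamma>0$ that is not pure gauge, has finite $N$, and has vanishing boundary term in (25) at each end. For vector and tensor types we require finite energy and vanishing energy flux instead. At a horizon this is the usual condition of no incoming wave, and at anti-de Sitter infinity it is a reflecting condition. A black hole is *stable* if it has no growing mode.

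**Low multipoles, vector type and tensor type.** For $\ell=0$ choose the gauge $K=z=0$. A growing mode has $\delta\rho_s=0$ by conservation. Eqs. (9a) and (9d) then give $H_1=H_0'=0$, so the mode is a reparametrization of $t$.

For $\ell=1$ we have $\sigma_0=0$. Eq. (24) still holds for $I=1,2$, because its derivation did not use (9f). Since $U\ge0$, a growing mode has $\eta_1=\eta_2=0$. The residual gauge freedom along $\nabla^iY$ sets $\xi_1=0$. Then $x=0$, and the whole perturbation vanishes.

For vector type put $\delta g_{ai}=r^2\mathcal A_a\mathbb V_i$, $\delta A_i=\mathcal C\,\mathbb V_i$ and $\delta\varphi^i=\zeta\mathbb V^i$, with $\mathbb V_i$ a transverse harmonic. The fluid density is unchanged. The fluid adds only $\delta T^a{}_i=w_1r^2(D^a\zeta-\mathcal A^a)\mathbb V_i$ to the Lovelock-Maxwell equations (33) and (35) of Ref. [4]. With $\mathcal F=\mathcal A_t'-\dot{\mathcal A}_r$, the resulting equations derive from the two-dimensional Lagrangian
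$$
\frac{r^3W}{4}\mathcal F^2+2Q\,\mathcal C\mathcal F-\frac{nm\,r^2W'}{4(n-1)}\mathcal A^2-\frac{r^2\sigma_1}{2}(D\zeta-\mathcal A)^2-r^{n-2}\Big[(D\mathcal C)^2+\frac{nL+n-2}{r^2}\mathcal C^2\Big].\tag{27}
$$
The term $\mathcal C\mathcal F$ is independent of the two-dimensional metric and carries no energy. Every other term has non-negative energy. The conserved energy of a growing mode must vanish, so $\mathcal C=0$, $\mathcal A=D\zeta$ and $m\mathcal A=0$. The mode is therefore zero or pure gauge.

Tensor-type perturbations exist for $n\ge3$ and leave $T^\mu{}_\nu$ unchanged. Their amplitude obeys $D^a(r^2W'D_a\phi)=\frac{nL}{n-2}\,rW''\phi$ [3, 4], whose energy is positive when $\gamma\ge0$.

**A criterion for stability.** It remains to study (26) for $\ell\ge2$, that is, for $m\ge(n+2)/n$. We add a total derivative, as in the $S$-deformation method [2]. For any real function $\theta(r)$, expanding $\sigma_0|rf\Delta_0+L\theta x|^2/f\ge0$ gives
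$$
r^2f\sigma_0|\Delta_0|^2\ge-\big(Lr\theta\sigma_0|x|^2\big)'+L\sigma_0\Big[(r\theta)'+\gamma\theta-\frac{L\theta^2}{f}\Big]|x|^2-2Lr\theta\sigma_0\,\mathrm{Re}(\bar xy).
$$
Write $y=\sigma_0\tilde y/W$ and $\tilde h=h+2j$. Then $\sum_s\sigma_s\eta_s=\sigma_0(h\tilde y-x)$, and the Cauchy-Schwarz inequality gives
$$
\sum_s\beta_s\sigma_s|\eta_s|^2\ge\sigma_0\,\alpha m\,\frac{|h\tilde y-x|^2}{j}.
$$
The terms containing $\tilde y$ are now $L\sigma_0\alpha m$ times the left side of
$$
\frac{|h\tilde y-x|^2}{j}+2h|\tilde y|^2-2\theta\,\mathrm{Re}(\bar x\tilde y)\ \ge\ \Big[\frac{2(1-\theta)}{\tilde h}-\frac{\theta^2j}{h\tilde h}\Big]|x|^2,
$$
where the right side is the minimum over $\tilde y$. The integrand of $U$ is thus at least $-(Lr\theta\sigma_0|x|^2)'+L\sigma_0V|x|^2$, with
$$
V=(r\theta)'-\frac{L\theta^2}{f}+(1-\theta)\Big(\frac{2\alpha m}{\tilde h}-\gamma\Big)-\theta^2\,\frac{\alpha mj}{h\tilde h}.\tag{28}
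$$

Choose
$$
\theta=\frac{f}{f+\varepsilon\tilde h},\qquad \varepsilon=\frac2{n+2}.
$$
Using $rf'=2(v-1+f)$ we find $(f+\varepsilon\tilde h)^2V=V_2f^2+V_1f+\varepsilon\tilde hV_0$, where
$$
\begin{aligned}
V_2&=1-\frac{\alpha mj}{h\tilde h},\\
V_1&=\varepsilon\big[(3-\gamma)\tilde h-r\tilde h'+2\alpha m\big]-L,\\
V_0&=2(v-1)+\varepsilon(2\alpha-\gamma)m-\varepsilon\gamma(v+2j).
\end{aligned}\tag{29}
$$
Suppose that the following inequalities, which do not involve $\ell$, hold throughout the exterior:
$$
0\le\gamma\le\min(\alpha+2,\ 2\alpha-n+2),\qquad (\alpha-2)j\le4v,\tag{30a}
$$
$$
\gamma(v+2j)\le(n+2)\Big(v-1+\frac{2\alpha-\gamma}{n}\Big).\tag{30b}
$$
Then each coefficient is non-negative.

- Since $h\tilde h\ge m(4v+2j)$, the second inequality in (30a) gives $V_2\ge0$.
- Eq. (18) gives $r\tilde h'\le j-\alpha(\tilde h-m)$, and $m\ge(n+2)/n$ gives $L\le\varepsilon(n+1)m$. Hence
$$V_1/\varepsilon\ge(3+\alpha-\gamma)\tilde h-j+(\alpha-n-1)m\ge(2\alpha-\gamma-n+2)m\ge0 .$$
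- Since $\varepsilon m\ge2/n$ and $2\alpha\ge\gamma$, Eq. (30b) gives $V_0\ge0$.

The total derivative does not contribute. Indeed $0\le\theta\le1$ and $f=O(r^2)$, so finiteness of $N$ forces $r\sigma_0|x|^2\to0$ along a sequence at each end. Therefore $U\ge0$, and (25) is incompatible with $\mathrm{Re}\,\Gamma>0$. We have proved:

**Theorem 1.** *A Lovelock black hole that satisfies (30a) and (30b) in its exterior is stable against coupled gravitational, electromagnetic and fluid perturbations.*

**A criterion for instability.** We first show that a compactly supported $\eta$ with $U<0$ produces a growing mode. Eq. (28) with $\theta=0$ bounds the last two terms of (26) from below by $L\sigma_0(2\alpha m/\tilde h-\gamma)|x|^2$. The bracket tends to $n$ at infinity. So there are a bounded interval $\mathcal I$ and a constant $c$ for which $U+c\int_{\mathcal I}|x|^2dr$ has a non-negative integrand. Adding $N$ gives the square of a Hilbert norm.

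In this Hilbert space $\int_{\mathcal I}|x|^2dr$ is bounded by a multiple of $N$. It is also weakly continuous, by Rellich's theorem on compact subintervals and because the weight in $N$ diverges at the horizons. The negative infimum $-\Gamma^2$ of $U/N$ is therefore attained. The minimizer, multiplied by $\exp(\Gamma t)$, solves (24). Varying it by a cutoff multiple of itself near either end shows that the boundary terms in (25) vanish. It is not pure gauge, since (6) fixes the gauge completely for $\ell\ge2$.

This mode is regular on the future horizon. The point $r_h$ is a regular singular point of (24), with exponents $\pm\Gamma/f'(r_h)$, and finite $N$ selects the positive one. Thus $\exp(\Gamma t)\eta_I$ is smooth in ingoing coordinates. So is the metric perturbation, because $K=Lx+rfy+rD^arD_ax$, while (8), (22) and (23) combine into
$$
H_{ab}=\frac{2r}{e}\Big\{D_aD_b(r\Phi)+\sum_s\sigma_s\big[2rD_{(a}rD_{b)}\xi_s+(2-\beta_s)\xi_sD_arD_br\big]\Big\}^{\rm TF}-\gamma Kg_{ab}.
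$$
Here TF denotes the trace-free part. The same argument applies at a cosmological horizon.

We construct trial functions near a degenerate horizon, following the idea of Durkee and Reall [20] and of Hollands and Ishibashi [21]. Let $f(r_0)=f'(r_0)=0$. At $r_0$ we have $v=1$ and $e=LW$, and (18) gives $r_0^2f''/2=\omega-\alpha$. Put
$$
\lambda=\max\Big(0,\frac{\omega-\alpha}4\Big),\qquad \mathcal Q_\lambda(\eta)=\sum_I(\lambda+L\beta_I)\sigma_I\eta_I^2+\frac{2r_0}{W}\Big(\sum_I\sigma_I\eta_I\Big)^2 .
$$
The minimum of $\mathcal Q_\lambda$ over $\eta_1$ and $\eta_2$ is
$$
\sigma_0\eta_0^2\Big[\lambda-L\gamma+\alpha m\Big(\frac12+\sum_s\frac{\omega_s}{\lambda+L\beta_s}\Big)^{-1}\Big].
$$
Hence $\mathcal Q_\lambda(\eta^*)<0$ for some constant vector $\eta^*$ exactly when
$$
(L\gamma-\lambda)\Big(\frac12+\sum_s\frac{\omega_s}{\lambda+L\beta_s}\Big)>\alpha\,(L-1).\tag{31}
$$

In the extremal case $f''(r_0)>0$, take $\eta=\eta^*\chi(q)$ with $q=(r-r_0)/\delta$ and $\chi\in C_c^\infty(0,\infty)$. As $\delta\to0$,
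$$
\frac U\delta\to4\lambda\sum_I\sigma_I\eta_I^{*2}\int q^2\chi_q^2\,dq+\mathcal Q_0(\eta^*)\int\chi^2dq .
$$
The ratio of the two integrals can be brought arbitrarily close to Hardy's constant $1/4$. So (31) gives $U<0$ for some $\chi$ and $\delta$. The support of this function avoids $r_0$, and by continuity $U<0$ also on nearby non-extremal black holes.

In the Nariai case $f''(r_0)<0$, the width $\delta=r_c-r_h$ of the exterior tends to zero, and we use $q=(r-r_h)/\delta$. The gradient term of $U/\delta$ tends to a multiple of $\int_0^1q(1-q)\chi_q^2dq$. Logarithmic cutoffs of $\chi=1$ make it arbitrarily small, so (31) again gives $U<0$. We have proved:

**Theorem 2.** *If (31) holds for some $\ell\ge2$ at an extremal or Nariai horizon, then all black holes sufficiently close to that limit have a growing mode with real $\Gamma>0$, regular on the future horizons.*

### 4.1 Einstein black holes in $D$ dimensions

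With $\alpha=n-1$ and $\gamma=n-2$, the first condition in (30a) holds identically. Condition (30b) becomes $(n-2)j\le2v$, which implies the second condition in (30a). Since $j/v$ does not increase outwards, it suffices to impose this at the horizon:
$$
(D-4)\,r_h^2\sum_s\frac{w_s}{\beta_s}\bigg|_{r_h}\le2\,(1+2\pi r_hT_H).\tag{32}
$$
For the Chaplygin law this is Eq. (1).

**Unstable black holes.** We now specialize to that law. By (15), a degenerate horizon satisfies
$$
r_0^2\Big(\rho_1+\rho_2-\frac{c_0}2\Big)=\frac{n(n-1)}2,\tag{33}
$$
which fixes $S$. Let $n\ge3$, and let $Br_0^4$, $c_0r_0^2$ and $Q^2r_0^{2-2n}$ tend to zero. Then
$$
\beta_1\to1,\qquad \omega_1\to\frac{n^2-1}2,\qquad \omega_2\to0,\qquad \lambda\to\frac{(n-1)^2}8 .
$$
Choose $\ell=n-1$, so that $L=2(n-1)^2/n$. After division by $n-1$, the limit of (31) is
$$
(15n-32)\Big[\frac{n-1}{16n}+\frac{n+1}{2(n+16)}\Big]>2n-5+\frac2n .\tag{34}
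$$
The bracket increases with $n$ and equals $67/456>1/7$ at $n=3$. Also $(15n-32)/7$ exceeds the right side by $(n+3)/7-2/n>0$. So (34) holds for every $n\ge3$.

For any given $B$ and $c_0$, Eq. (31) therefore holds once $r_0$ and $Qr_0^{1-n}$ are small, and the nearby black holes are unstable. Their heat capacity is positive. Indeed the entropy increases with $r_h$ at a rate proportional to $W$ [9], and $4\pi\,dT_H/dr_h\to f''(r_0)>0$ at extremality.

**Optimality of the constant.** Take $Q=0$. By adjusting $c_0$ in (33) and taking $B$ small, we can give $\omega$ any positive value at $r_0$, with $\beta_1$ as close to 1 as we wish.

For $n\ge4$, choose $j$ slightly above $2/(n-2)$. Then $\omega<n-1$, so the limit is of Nariai type and $\lambda=0$. For $\ell=2$, Eq. (31) reduces exactly to $(n-2)j>2$, and so it holds.

For $n=3$, $\ell=2$ and $\beta_1\to1$, an extremal horizon has $j\to\omega=2+4\lambda$. Eq. (31) reduces to $0<\lambda<32/27$, and we may take $\lambda$ arbitrarily small.

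In both cases there are unstable black holes whose horizon value of $(n-2)j/v$ is arbitrarily close to 2. We summarize:

**Theorem 3.** *In Einstein gravity with any $c_0$ and any equation of state allowed in section 3, every non-extremal black hole obeying (32) is stable. In particular, all of them are stable for $D=4$. For the Chaplygin law and each $D\ge5$:*

*(a) for every $B>0$ and every $c_0$ there are black holes with positive heat capacity and a growing mode with $\ell=D-3$;*

*(b) the overall factor 2 in (32) cannot be replaced by a larger number.*

**Instability far from extremality.** In high dimensions the unstable region is large. Consider the limiting family $B=c_0=Q=0$ with $r_h=1$. It has $0<f<1$ and $\sigma_1=\omega_h/r$, where $\omega_h=(n+1)S/n$ and $S<S_{\rm ext}=n(n-1)/2$. Moreover $e=mr^{n-1}+v_h+\omega_h\ln r$, with $v_h\le(n+1)/2$. Take $\ell=2$ and
$$
\xi_1=\frac1r,\qquad \Phi=-e(1)-\omega_h\Big(1-\frac1r\Big).
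$$
Then $\Delta_0=0$, $\Delta_1=\xi_1'$, $x(1)=-1$ and $0<-x\le\min(1,n^2r^{1-n})$. We use the identities
$$
\sum_I\beta_I\sigma_I\eta_I^2+2rey^2=\sum_I\sigma_I\eta_I(\eta_I+2r\Delta_I)-\Big(r\sum_I\sigma_I\eta_I^2\Big)',
$$
$$
\sum_I\sigma_I\eta_I(\eta_I+2r\Delta_I)=e'x^2-\sigma_1\xi_1^2=-(ex^2)'+2\sigma_1\xi_1|x|-\sigma_1\xi_1^2 .
$$
The first is general, and the second holds for this trial function. Integration gives
$$
U\le\frac{\omega_h}2+\Big(2+\frac2n\Big)\Big[\frac{3n+5}2-\frac{\omega_h}2+2\omega_h\frac{1+2\ln n}{n-1}\Big].\tag{35}
$$
For $\omega_h\ge7n$ the right side is at most $\omega_h[-1/14+o(1)]$ as $n\to\infty$. A logarithmic cutoff at the horizon and a cutoff at large $r$ change $U$ arbitrarily little.

Hence, for all sufficiently large $D$, every member of this family with
$$
\frac{14}{D-3}\le\frac{S}{S_{\rm ext}}<1
$$
is unstable. By continuity each remains so for small $B$, $c_0$ and $Q$.

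### 4.2 Gauss-Bonnet and higher-order black holes

In Gauss-Bonnet gravity $W=r^{n-1}(1+2\hat c_2\psi)$. With $\tau=2\hat c_2/[r^2+2\hat c_2(1-f)]$, Eqs. (18) and (19) give
$$
\alpha=n-1-2\tau v,\qquad \gamma=\alpha-1-\frac{2\tau}{\alpha}\big[\omega+(n-3-2\alpha)v\big].\tag{36}
$$
At any coupling, (30) and (31) are thus explicit inequalities for the closed-form metric of Ref. [9].

They can be decided in every Lovelock theory when the couplings are weak. Set $r_h=1$, keep $c_0$, $B$, $S$ and $Q$ bounded, and let $\delta=\max_{k\ge2}|\hat c_k|$ be small. By (15), $P$ is bounded for $r\ge1$. On the branch connected to Einstein gravity $\psi$ is then bounded, $P_\psi=1+O(\delta)$, and the higher derivatives of $P$ are $O(\delta)$. Both $v$ and $\omega/v$ are bounded, so (18) and (19) give, uniformly in $r$,
$$
\alpha=n-1+O(\delta v),\qquad \gamma=n-2+O(\delta v).
$$
For $n\ge3$, the assumptions made at the start of section 4 therefore hold.

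If the Einstein black hole satisfies (32) strictly, monotonicity of $j/v$ bounds $2v-(n-2)j$ from below by a positive multiple of $v$. This margin absorbs the $O(\delta v)$ errors in (30b), and (30a) holds as well. On the unstable side, (31) is a strict inequality that depends continuously on the couplings. We conclude:

**Theorem 4.** *Let $D\ge5$. An Einstein black hole satisfying (1) strictly remains stable, at fixed $r_h$, $Q$, $S$, $B$ and $c_0$, for all sufficiently small higher Lovelock couplings of either sign. On the other hand, if $Br_0^4$, $|c_0|r_0^2$, $Q^2r_0^{2-2n}$ and $|\hat c_k|r_0^{2-2k}$ $(k\ge2)$ are sufficiently small, the black holes close to the extremal one of radius $r_0$ have positive heat capacity and are unstable.*

## 5 Concluding remarks

We have derived the coupled perturbation equations of charged Lovelock black holes surrounded by a Chaplygin-like dark fluid. In Einstein gravity the whole family is stable if and only if $D=4$. The heat capacity does not decide the question in either direction. Black holes close to the Schwarzschild solution have negative heat capacity and satisfy (1), while those of Theorem 3(a) have positive heat capacity and are unstable.

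The instability comes from the softness of the dense fluid. Its squared transverse sound speed approaches $1/(D-2)$, against 1 for an electric field. This lets (31) hold already for $D=5$, and for either sign of the asymptotic curvature. The instability uses only the form (10), the equation of state and conservation, so it does not depend on a choice of action. The same speed exceeds 1 where $\rho^2<(D-1)B/(D-3)$, which is a limitation of the model in its dilute region.

Our results concern modes of the linearized equations. For $D\ge5$, condition (1) is sufficient and has the best constant, but we have not located the whole boundary of the stable region. That boundary and the nonlinear end state of the instability remain open.
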